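\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\ZZ{\mathbb Z}
\def\B{\mathcal B}
\def\D{\mathscr D}
\def\Dom{\mathcal D}
\def\Ha{\mathcal H}
\def\M{\mathcal M}
\def\Oh{\mathcal O}
\def\Sch{\mathscr S}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{On the unique continuation hypothesis for elliptic wedge operators}
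\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the unique continuation hypothesis of elliptic edge theory is false in general: there are elliptic wedge operators that have no Fredholm extension for any weight. We also prove the hypothesis for operators of arbitrary order whose characteristic roots lie in a double sector of opening less than $\pi/(n+1)$, where $n$ is the dimension of the link.
\end{abstract}

\subjclass[2020]{Primary: 58J05; Secondary: 58J32, 35B60, 35J70}
\keywords{Manifolds with edge singularities, normal family, unique continuation}

\maketitle

\section{Introduction}

A space with an edge singularity is described by a compact manifold $\M$ whose boundary is fibered over a closed manifold $\Y$, the edge, with closed fiber $\Z$, the link. The differential operators natural to this geometry, among them the Laplace and Dirac operators of incomplete edge metrics, are the wedge operators. The behavior of such an operator $A$ at the edge is governed by its normal family $A_\wedge(y,\eta)$, a family of operators on the cone $\R_+\times\Z$ parametrized by $T^*\Y$.

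Gil, Krainer, and Mendoza \cite{GKM} determined the closure of an elliptic wedge operator in the weighted space $x^{-\gamma}L^2_b$ and proved that it is semi-Fredholm. They assume that a certain line is free of indicial roots and that the normal family is injective on its minimal domain. Injectivity is also a standing assumption in the theory of boundary value problems for these operators \cite{KM16,MV}. For a given weight it can fail for simple reasons, but it has been expected that it can always be restored by requiring enough vanishing at the boundary. This amounts to the following unique continuation property:
\begin{equation}\label{UC}
\parbox{0.82\textwidth}{if $\eta\neq0$, and $u$ is a solution of $A_\wedge(y,\eta)u=0$ that vanishes to infinite order at $x=0$ and grows at most polynomially as $x\to\infty$, then $u=0$.}
\end{equation}
An assumption of this kind already appears in Mazzeo's foundational paper \cite[Hypothesis 5.14]{Maz91}. Mazzeo and Vertman \cite[Section 2]{MV} isolate the unique continuation property, describe it as believable for every elliptic edge operator, and point out that it is unproved.

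We show here that \eqref{UC} is false in general. The counterexamples have smooth coefficients and constant indicial roots. They can be taken to be first order systems, or symmetric nonnegative second order systems, or symmetric nonnegative scalar operators of higher order. None of them has a Fredholm extension in any of the spaces $x^{-\gamma}L^2_b$. Ellipticity alone therefore does not guarantee a Fredholm problem, whatever weight and boundary conditions one is prepared to use.

In the other direction, we prove \eqref{UC} whenever the characteristic roots of the conormal symbol lie in a double sector about the imaginary axis of opening less than
\[
\frac{\pi}{\dim\Z+1}.
\]
There is no restriction on the order, the multiplicities of the roots, the lower order terms, or the terms that contain $\eta$. The result covers Laplace and Dirac type operators of the usual incomplete edge metrics, and their powers.

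Many failures of unique continuation are known for elliptic equations, among them those of Pli\'s \cite{Plis} and Alinhac \cite{Alinhac} and the rapidly decaying solutions on cylinders of Krymskii, Logunov, and Pagano \cite{KLP}. In these constructions the coefficients are fitted to the solution scale by scale. That freedom is absent here: the coefficients of $x^mA_\wedge(y,\eta)$ are polynomials in $x$, and the problem resembles an ordinary differential equation with a regular singular point. Our construction instead cancels every pole of the Mellin transform by an exact identity between meromorphic functions. It draws on two older ideas: that solutions belonging to different complex structures can differ exponentially in size, as in \cite{Alinhac}, and that a rank one perturbation can remove a spectrum, as in \cite{BY}. The positive result adapts the Phragm\'en--Lindel\"of method of Keldysh, Agmon \cite{Agmon}, and Agmon and Nirenberg \cite{AN} to a difference equation. For unique continuation for edge operators with $\dim\Z=0$, see \cite{MazUC}.

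\medskip
Section~\ref{Sec-Ops} recalls wedge operators and introduces the model operators with which we work. Section~\ref{Sec-Spaces} sets up a functional calculus on functions that vanish to infinite order. Section~\ref{Sec-Min} contains the main results (Theorems~\ref{Counter} and \ref{Positive}) and their consequences for the minimal extension. The first theorem rests on a construction carried out in Section~\ref{Sec-Construction}. The second is proved in Section~\ref{Sec-Proof}.

\section{Wedge operators and their normal families}\label{Sec-Ops}

\subsection*{Wedge operators}
We use the notation of \cite{GKM}. Let $x$ be a defining function for $\partial\M$, let $y$ and $z$ be coordinates on $\Y$ and $\Z$, and let $n=\dim\Z$ and $D=-i\partial$. Near the boundary, an operator $A\in x^{-m}\Diff^m_e(\M;E,F)$ has the form
\[
A=x^{-m}\sum_{k+|\alpha|+|\beta|\le m}a_{k\alpha\beta}(x,y,z)(xD_x)^k(xD_y)^\alpha D_z^\beta
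\]
with smooth coefficients. It is \emph{$w$-elliptic} if it is elliptic in the interior and $\sum_{k+|\alpha|+|\beta|=m}a_{k\alpha\beta}\xi^k\eta^\alpha\zeta^\beta$ is invertible for real $(\xi,\eta,\zeta)\ne0$, up to $x=0$. Its normal family and conormal symbol are
\begin{align*}
A_\wedge(y,\eta)&=x^{-m}\sum a_{k\alpha\beta}(0,y,z)(xD_x)^k(x\eta)^\alpha D_z^\beta,\\
\widehat A(y,\sigma)&=\sum a_{k0\beta}(0,y,z)\sigma^kD_z^\beta .
\end{align*}
The \emph{indicial roots} at $y$ are the $\sigma\in\C$ for which $\widehat A(y,\sigma)$ is not invertible. By the \emph{characteristic roots} at $y$ we mean the solutions $\sigma$ of
\[
\det\sum_{k+|\beta|=m}a_{k0\beta}(0,y,z)\sigma^k\zeta^\beta=0,\qquad (z,\zeta)\in T^*\Z\setminus0 .
\]
If $A$ is $w$-elliptic, none of them is real.

The $L^2$ space of the density $x^{-1}dx\,dy\,dz$, or of $x^{-1}dx\,dz$ on the cone, is denoted by $L^2_b$. A function is \emph{flat} if near $x=0$ it belongs to $x^kL^2_b$ for every $k$. We use two standard consequences of $w$-ellipticity for solutions of $A_\wedge(y,\eta)u=0$; see \cite{Maz91,Schulze}. If $u$ is flat, so are all its derivatives. If $\eta\neq0$ and $u$ has polynomial growth, then $u$ and its derivatives decrease rapidly as $x\to\infty$.

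\subsection*{Model operators}
Let $\Z$ be a torus. We write $\B^m(\Z)$ for the class of operators on $\R_+\times\Z$ of the form
\[
B=\sum_{k+j+|\beta|\le m}b_{kj\beta}(z)\,x^j(xD_x)^kD_z^\beta
\]
with smooth matrix coefficients. Note that the factor $x$ counts as an operator of order one. The symbol of $B$ is $\sum_{k+j+|\beta|=m}b_{kj\beta}(z)\xi^k\eta^j\zeta^\beta$, and symbols multiply under composition. We call $B$ elliptic if its symbol is invertible for real $(\xi,\eta,\zeta)\neq0$.

Let $\M=[0,1]\times S^1\times\Z$, with boundary fibered over $\Y=S^1$; the link consists of two copies of $\Z$. Let $\varrho(x)$ be smooth and positive on $(0,1)$, equal to $x$ for $x\le\frac14$ and to $1-x$ for $x\ge\frac34$. With $B$ we associate the wedge operator
\begin{equation}\label{AB}
A_B=\varrho^{-m}\sum b_{kj\beta}(z)(\varrho D_y)^j(\varrho D_x)^kD_z^\beta .
\end{equation}
It is $w$-elliptic if $B$ is elliptic, and its conormal symbol does not depend on $y$. For $\nu>0$ and $x\le\frac14$,
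\begin{equation}\label{Scaling}
A_B\bigl(e^{i\nu y}u(\nu x,z)\bigr)=x^{-m}e^{i\nu y}(Bu)(\nu x,z).
\end{equation}

\section{Spaces}\label{Sec-Spaces}

Let $\Ha=L^2(\R_+,dx/x;\C^2)$, and let $\Sch$ be the Fr\'echet space of functions $f$ with $x^k(x\partial_x)^jf\in\Ha$ for all $k\in\ZZ$ and $j\ge0$. Its elements are flat and rapidly decreasing. Our basic tool is the operator
\[
\D=\begin{pmatrix}x\partial_x&x\\-x&-x\partial_x\end{pmatrix}.
\]
In the variable $\log x$ this is $i$ times a Dirac operator on the line with a smooth potential. It is therefore essentially skew-adjoint on $C_c^\infty$, and the unitary group $e^{s\D}$ preserves $C_c^\infty$. Integration by parts gives
\begin{equation}\label{Coercive}
\|x\partial_xf\|^2+\tfrac12\|xf\|^2\le\|\D f\|^2+\tfrac12\|f\|^2
\end{equation}
on the domain of $\D$. With $J=\operatorname{diag}(1,-1)$ we have $x^{-k}\D x^k=\D+kJ$, so the energy estimate yields
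\begin{equation}\label{Energy}
\|x^{-k}e^{s\D}f\|\le e^{|ks|}\|x^{-k}f\|,\qquad f\in\Ha\cap x^k\Ha .
\end{equation}

By a \emph{strip} we mean a set $\{|\Re\lambda|\le R\}$. Let $\Oh$ be the algebra of entire functions that are polynomially bounded on every strip. Functions of $\D$ are defined by the spectral theorem.

\begin{lemma}\label{Calculus}
\begin{enumerate}[$(i)$]
\item The norms $\|x^{-k}\D^jf\|$, $j,k\ge0$, define $\Sch$ and its topology.
\item The operator $x(1-\D)^{-2}$ is compact on $\Ha$.
\item If $k\ge0$, and $F$ is holomorphic and $O(|\lambda|^{-2})$ on $|\Re\lambda|\le k+1$, then $\|x^{-k}F(\D)f\|\le C\|x^{-k}f\|$ for $f\in\Ha\cap x^k\Ha$. If $F\in\Oh$, then $F(\D)$ is continuous on $\Sch$. The estimates depend only on the bounds for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f,\D f\in x^k\Ha$, then $x^{-k}f$ lies in the domain of $\D$, and \eqref{Coercive} gives $f\in x^{k-1}\Ha$. So the norms in $(i)$ control $x^k\D^jf$ for all $k\in\ZZ$. Since $\D^j-(Jx\partial_x)^j$ has order less than $j$ in $x\partial_x$ and polynomial coefficients, $(i)$ follows by induction on $j$.

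If $f$ lies in the domain of $\D^2$, then $f_1=xf$ lies in that of $\D$. Hence $x^{-1}f_1$, $xf_1$, and $x\partial_xf_1$ are controlled in $\Ha$, and Rellich's theorem gives $(ii)$.

For $(iii)$ write $F(\D)=\int\check F(s)e^{s\D}ds$ with $\check F(s)=\frac1{2\pi}\int F(i\tau)e^{-is\tau}d\tau$. Shifting the contour gives $\check F(s)=O(e^{-(k+1)|s|})$, and \eqref{Energy} applies. For $F\in\Oh$, apply this to $(\lambda-k-2)^{-N}F$ with $N$ large and use $(i)$.
\end{proof}

The operator $\D$ belongs to $\B^1$, and its symbol has the eigenvalues $\pm i(\xi^2+\eta^2)^{1/2}$. This gives a supply of elliptic model operators.

\begin{remark}\label{Pencil}
Let $P(\lambda,z,D_z)$ be a scalar operator of order $m$ in $(\lambda,D_z)$ whose principal part does not vanish for $\lambda\in i\R$, $\zeta$ real, $(\lambda,\zeta)\neq0$. Then $P(\D,z,D_z)$ is an elliptic element of $\B^m(\Z)$.
\end{remark}

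\section{Unique continuation and the minimal domain}\label{Sec-Min}

Write $\Dom_{\wedge,\min}(y)$ for the minimal domain of $A_\wedge(y,\eta)$ in $x^{-\gamma}L^2_b$. We first record why \eqref{UC} is the relevant condition.

\begin{proposition}\label{Equivalence}
A $w$-elliptic operator $A$ satisfies \eqref{UC} on $T^*\Y\setminus0$ if and only if there is $\gamma_0$ such that, for all $\gamma\le\gamma_0$ and $\eta\ne0$, $A_\wedge(y,\eta)$ is injective on $\Dom_{\wedge,\min}(y)$.
\end{proposition}

\begin{proof}
A solution as in \eqref{UC} belongs to the minimal domain for every weight, which proves one implication.

For the other, let $\mathcal N_\delta(y,\eta)$ be the kernel of $A_\wedge(y,\eta)$ in $x^\delta L^2_b$. These spaces decrease with $\delta$, and by \eqref{UC} their intersection is zero. Suppose that $\Im\sigma=-\delta$ contains no indicial root at $y$. By \cite[Section 4]{GKM}, $A_\wedge(y,\eta)$ is then Fredholm from the cone Sobolev space of order $m$ and weight $\delta$ to $x^{\delta-m}L^2_b$, and by elliptic regularity its kernel there is $\mathcal N_\delta(y,\eta)$. So $\mathcal N_\delta(y,\eta)$ is finite-dimensional, and it vanishes for some such $\delta$. Injective Fredholm operators form an open set, so $\mathcal N_\delta$ vanishes near $(y,\eta)$ as well. Compactness of $S^*\Y$ and homogeneity give one $\delta$ that works on all of $T^*\Y\setminus0$. Take $\gamma_0=-\delta$.
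\end{proof}

Our main results are the next two theorems.

\begin{theorem}\label{Counter}
There are $w$-elliptic wedge operators $A$ on compact manifolds with edge $\Y=S^1$, with indicial roots independent of $y$, such that:
\begin{enumerate}[$(i)$]
\item For all $y$ and all $\eta>0$, the equation $A_\wedge(y,\eta)u=0$ has a nonzero solution that is flat at $x=0$ and rapidly decreasing at infinity.
\item For no $\gamma\in\R$ does $A$, defined on smooth sections with compact support in the interior, have a closed extension in $x^{-\gamma}L^2_b$ with finite-dimensional kernel and closed range.
\end{enumerate}
One may take $A$ to be any of the following: $(a)$ a first order system; $(b)$ a symmetric nonnegative second order system; $(c)$ a symmetric nonnegative scalar operator. In $(b)$ and $(c)$, symmetry refers to any one preassigned weight.
\end{theorem}

\begin{theorem}\label{Positive}
Let $A$ be $w$-elliptic, and suppose that all characteristic roots at $y$ satisfy
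\begin{equation}\label{Sector}
|\Re\sigma|<|\sigma|\sin\frac{\pi}{2n+2}.
\end{equation}
Then, for every $\eta$ and every $T>0$, each flat solution of $A_\wedge(y,\eta)u=0$ on $(0,T)\times\Z$ vanishes identically.
\end{theorem}

Theorem~\ref{Positive} is proved in Section~\ref{Sec-Proof}. Together with Proposition~\ref{Equivalence}, it removes the injectivity assumption from the theorem on the minimal domain in \cite[Section 4]{GKM} for all sufficiently negative $\gamma$.

\begin{corollary}
Let $A$ be $w$-elliptic of order $m$ and satisfy \eqref{Sector} at every $y$. There is $\gamma_0$ with the following property. If $\gamma\le\gamma_0$ and no indicial root lies on $\Im\sigma=\gamma-m$, then the closure of $A$ in $x^{-\gamma}L^2_b$ has domain $x^{-\gamma+m}H^m_e$, finite-dimensional kernel, and closed range.
\end{corollary}

\begin{example}
Suppose that along $\partial\M$ the determinant of the $w$-principal symbol of $A$ is a multiple of a power of the norm of a $w$-metric. This is the case for operators of Laplace or Dirac type and for their powers, with arbitrary lower order terms. Then $|\Re\sigma|/|\sigma|$ is the absolute value of the cosine of the angle between $dx$ and $\sum\zeta_k\,x\,dz_k$. For metrics of the form $dx^2+x^2g_{\Z}(y)+g_{\Y}$ to leading order this cosine is zero, so \eqref{Sector} holds.
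\end{example}

The substance of Theorem~\ref{Counter} is the following statement, proved in Section~\ref{Sec-Construction}.

\begin{theorem}\label{Flat}
There are an elliptic system $B\in\B^2(\T^6)$ and a nonzero solution of $Bu=0$ that is flat and rapidly decreasing, together with all its derivatives.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Counter}]
Let $B$ and $u$ be as in Theorem~\ref{Flat}, with $B$ of size $N\times N$.

$(a)$ Denote $xD_x,x,D_{z_0},\dots,D_{z_5}$ by $X_0,\dots,X_7$, and write $B=\sum b_{jk}X_jX_k$ plus terms of lower order. On functions with values in $\bigwedge\C^8\otimes\C^N$ let $d=\sum e_j\wedge X_j$ and $\delta=\sum\iota_{e_j}X_j$. Let $\tilde\delta$ agree with $\delta$ in degrees $\ge3$, and put $\tilde\delta U=\sum b_{jk}X_jU_k$ on one-forms. The only nonzero commutator among the $X_j$ is $[X_0,X_1]=-iX_1$. Hence $(u,U)=(u,du)$ solves a square system
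\[
(d+\delta)u=U,\qquad (d+\tilde\delta)U=\text{terms of order zero in }(u,U),
\]
where the unknown $u$ is now an even form and $U$ is an odd form.

The first block is elliptic. Suppose the symbol of the second block at $v\in\R^8\setminus0$ annihilates $U$. As $v\wedge$ and $\iota_v$ have orthogonal ranges, we get $v\wedge U=0$, and $\iota_vU=0$ in degrees $\ge3$. So $U=v\otimes c$ with $c\in\C^N$. The remaining equation is $\sum b_{jk}v_jv_kc=0$, whence $c=0$. We have thus found an elliptic $B_1\in\B^1(\T^6)$ with a solution as in Theorem~\ref{Flat}. Take $A=A_{B_1}$, see \eqref{AB}.

$(b)$ Take $A=A_{B_1}^\star A_{B_1}$, where $\star$ denotes the formal adjoint for the preassigned weight.

$(c)$ Let $B^\sharp$ have as its symbol the adjugate of the symbol of $B$. Then $B^\sharp B=P+(C_{jk})$, where $P$ is scalar and elliptic of order $2N$ and the $C_{jk}$ have lower order. With additional variables $\theta\in\T^N$, the nonzero scalar function $\sum u_je^{i\theta_j}$ is annihilated by
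\[
Q_1=P+\sum_{j,k}C_{jk}e^{i(\theta_j-\theta_k)}D_{\theta_k}\qquad\text{and}\qquad Q_2=(|D_\theta|^2-1)^N .
\]
Both belong to $\B^{2N}(\T^{6+N})$. The symbol of $Q_2$ vanishes only where the covariable of $\theta$ does, and there the symbol of $Q_1$ is that of $P$. So $A=A_{Q_1}^\star A_{Q_1}+A_{Q_2}^\star A_{Q_2}$ is $w$-elliptic.

In each case let $u$ now denote the solution just found. By \eqref{Scaling}, $A$ annihilates $e^{i\nu y}u(\nu x,z)$ for $x\le\frac14$. In that region $A$ is dilation homogeneous and independent of $y$, so its normal family is obtained by replacing $D_y$ with $\eta$. This proves $(i)$.

For $(ii)$, let $\chi$ be supported in $x<\frac14$ and equal to $1$ near $0$. The functions $u_\nu=\chi(x)e^{i\nu y}u(\nu x,z)$, $\nu=1,2,\dots$, lie in the minimal domain for every weight and are mutually orthogonal. In $x^{-\gamma}L^2_b$ we have $\|u_\nu\|\sim c\nu^{-\gamma}$ with $c>0$, while $\|Au_\nu\|=O(\nu^{-\infty})$. A closed operator with finite-dimensional kernel and closed range admits no such sequence.
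\end{proof}

\begin{remark}
We do not know whether the angle in \eqref{Sector} is optimal. Nor do we know whether \eqref{UC} can fail for scalar operators of second order or for real analytic coefficients.
\end{remark}

\section{Construction of a flat solution}\label{Sec-Construction}

This section proves Theorem~\ref{Flat}. Every component of the solution will be obtained by applying an entire function of $\D$ to an element of $\Sch$. Flatness will then follow from Lemma~\ref{Calculus}, and the work lies in avoiding poles.

\subsection*{Notation and plan}
Let $\omega=e^{i\pi/4}$, let $p=1009$ (a prime), and put $\ell=2\pi/p$ and $I=(-\frac12,\frac12)$. On $\T^6=(\R/2\pi\ZZ)^6$ write $z=(z_0,z')$ and $z'=(z_1,z'')$. Functions with compact support in $I$ are also regarded as functions on the circle. In this section $n$ is a summation index. Define
\[
S=e^{\pi\omega\lambda}-e^{-\pi\omega\lambda},\qquad G=1-e^{2\pi\lambda^2},\qquad h=\frac GS,\qquad K=\frac{S}{1-e^{-2\pi\lambda^2}} .
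\]
The zeros of $S$ are simple and form the set $\omega\ZZ$, and $G$ vanishes exactly where $\lambda^2\in i\ZZ$. Hence $h$ is entire. On every strip $h=O(e^{-\pi|\Im\lambda|/\sqrt2})$, and
\begin{equation}\label{Key}
1+Kh=G=Sh .
\end{equation}

The plan is as follows. The inverse of $\omega\lambda-\partial_{z_0}$ on the circle has poles at the zeros of $S$. If the solution is fed back into the source through the multiplier $K$, then by \eqref{Key} the factor $1/S$ is replaced by the entire function $h$. We realize this feedback by differential equations on $\T^6$, whose own poles fall on zeros of $h$ or of related functions. The original source is produced by a second feedback, through multiplication by $x$.

\subsection*{The source}
Let $\Oh_0$ be the space of entire $F$ such that $|F|e^{|\Im\lambda|/2}$ is polynomially bounded on every strip. A family in $\Oh_0$ depending on $z$ is called smooth if all its $z$-derivatives satisfy such bounds uniformly. Given $g\in C_c^\infty(I;\Sch)$, put
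\[
\langle F\rangle=\int\bigl[Fe^{-\omega s\lambda}\bigr](\D)\,g(s)\,ds\in\Sch,\qquad F\in\Oh_0 .
\]
This is well defined by Lemma~\ref{Calculus}. It takes smooth families to smooth $\Sch$-valued functions, and $\langle F_1F\rangle=F_1(\D)\langle F\rangle$ for $F_1\in\Oh$. For $\psi\in\C$ with $|\Im\psi|\le1$ let
\[
H_\psi=\langle e^{\psi\lambda}h\rangle .
\]

\begin{lemma}\label{Source}
There are $\vartheta_1\in C_c^\infty(I)$, finitely many $a_j\in\R$ and $c_j\in\C$, and a nonzero $g\in C_c^\infty(I;\Sch)$ such that
\begin{equation}\label{gEquation}
g(s)=\vartheta_1(s)\,x\sum_jc_jH_{\omega s+a_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\sum c_je^{a_j\lambda}$, and let $b=e^{-|\lambda|}$ on $i\R$. By Lemma~\ref{Calculus}$(ii)$, the operators
\[
\mathcal T_s=\bigl[b^{-1}he^{-\omega s\lambda}\bigr](\D)\;x\;\bigl[Fbe^{\omega s\lambda}\bigr](\D),\qquad|s|\le\tfrac12,
\]
are compact on $\Ha$ and depend continuously on $s$ in norm. The nonzero eigenvalues of $\mathcal T_0$ are those of $x(Fh)(\D)$.

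On $i\R$, the function $\bar h$ is a locally uniform limit of a bounded sequence of trigonometric polynomials $F$. Along such a sequence $x(Fh)(\D)\to x|h|^2(\D)$ in norm. The limit has the same nonzero eigenvalues as $|h|(\D)\,x\,|h|(\D)$, which is compact, selfadjoint, and not zero. Nonzero eigenvalues of compact operators persist under small perturbations, so we can fix $F$ such that $\mathcal T_0$ has one. For the same reason $\mathcal T=\int\vartheta_1(s)\mathcal T_s\,ds$ has one, if $\vartheta_1\ge0$ has integral $1$ and is supported close to $0$. After rescaling the $c_j$ we have $\mathcal Tf=f$ for some $f\neq0$.

Put $e(s)=[be^{\omega s\lambda}](\D)f$ and $g(s)=\vartheta_1(s)\,xF(\D)e(s)$. Then $g$ is continuous with values in $\Ha$, it is not zero, and
\begin{equation}\label{eEquation}
e(s)=\int\bigl[he^{\omega(s-s')\lambda}\bigr](\D)\,g(s')\,ds'.
\end{equation}
Suppose $e(s)$ is bounded in $x^k\Ha$, as it is for $k=0$. By \eqref{Energy}, $g(s)$ is bounded in $x^{k+1}\Ha$. The multiplier in \eqref{eEquation} decays exponentially on strips, so by Lemma~\ref{Calculus}$(iii)$ each $\D^je(s)$ is bounded in $x^{k+1}\Ha$. By induction $e$ takes values in $\Sch$, and it is smooth because $e'=\omega\D e$. Thus $g\in C_c^\infty(I;\Sch)$. Now \eqref{eEquation} says that $e(s)=H_{\omega s}$, and \eqref{gEquation} follows.
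\end{proof}

We fix this $g$ for the rest of the section.

\subsection*{Decomposition of $K$}
For $r,\rho\in\ZZ/p\ZZ$ let
\[
S_r=1-e^{\ell(ir-\omega\lambda)},\qquad T_\rho=\prod_{r^2=\rho}S_r,\qquad G_\rho=1-e^{\ell(\lambda^2-i\rho)} .
\]
Each $T_\rho$ has at most two factors. The function $G_\rho$ vanishes where $\lambda^2\in i(\rho+p\ZZ)$, and $G_\rho/T_\rho$ is entire. Since $S=e^{\pi\omega\lambda}\prod_\rho T_\rho$ and $G=\prod_\rho G_\rho$, we have $h=e^{-\pi\omega\lambda}\prod_\rho(G_\rho/T_\rho)$. Therefore
\begin{equation}\label{Divisible}
T_\rho T_{\rho'}h\ \text{ is divisible by }\ G_\rho G_{\rho'}\qquad\text{if }\rho\neq\rho',
\end{equation}
where divisibility always refers to the ring of entire functions of $\lambda$.

Let $\alpha=(l,n_0)$ range over $\{0,1,2,3\}\times\{0,\dots,p-1\}$. To $\alpha$ we attach the following data; the index $\alpha$ is omitted on some of them.
\begin{itemize}
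\item $\omega_\alpha=i^l\omega$, and $\eps=\pm1$ is the sign of $\Re\omega_\alpha$.
\item $\rho=(-1)^ln_0$ mod $p$. We take $r=0$ if $\rho\ne0$ and $r=1$ if $\rho=0$. Then $\rho'=r^2$ differs from $\rho$.
\item $Q_\alpha=T_\rho T_{\rho'}/S_r$, a product of at most three distinct $S_j$.
\item For $n\in\{n_0,n_0+p,\dots\}$, the point $\lambda_n=\omega_\alpha\sqrt n$, and a vector $k_n\in\ZZ^4$ with $n=n_0+p|k_n|^2$. It exists by Lagrange's four-square theorem.
\end{itemize}
Each nonzero zero of $G$ is $\lambda_n$ for exactly one pair $(\alpha,n)$. The function $S/Q_\alpha$ is entire and $O(e^{3\pi|\lambda|})$. For $n\ge1$ put
\[
t_n(\lambda)=\lambda+\lambda_n,\qquad\beta_n=\frac{e^{-30\eps\lambda_n}}{4\pi\lambda_n}\,(S/Q_\alpha)(\lambda_n).
\]
Put $t_0=1$. Let $\beta_0=(S/Q_\alpha)(0)/2\pi$ if $\alpha=(0,0)$, and $\beta_0=0$ if $\alpha=(l,0)$ with $l\ne0$. Then $\beta_n=O(e^{-10\sqrt n})$. Fix $\vartheta\in C_c^\infty(\frac\ell4,\frac{3\ell}4)$ with $\vartheta\ge0$ and $\int\vartheta=1$, and define
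\begin{gather}
\varphi(\lambda)=\iint\vartheta(s)\vartheta(s')e^{\omega(s-s')\lambda}\,ds\,ds',\notag\\
R_\alpha(\lambda)=e^{30\eps\lambda}Q_\alpha(\lambda)\sum_n\beta_n\,\varphi(\lambda-\lambda_n)\frac{t_n(\lambda)}{\lambda^2-\lambda_n^2}.\label{Ralpha}
\end{gather}

\begin{lemma}\label{Decomposition}
Let $\psi_0(s)=62\cos4\pi s+8\ell i\sin4\pi s$. There is $\mu\in C_c^\infty(I)$ such that
\[
K(\lambda)=\sum_\alpha R_\alpha(\lambda)+\int\mu(s)e^{\psi_0(s)\lambda}\,ds .
\]
\end{lemma}

\begin{proof}
Let $L=K-\sum R_\alpha$. The function $(1-e^{-2\pi\lambda^2})^{-1}$ has residue $1/(4\pi\lambda_n)$ at $\lambda_n\ne0$, and $\varphi(0)=1$. So $(K-R_\alpha)/Q_\alpha$ is regular at $\lambda_n$ for $n\ge1$. For $\alpha=(0,0)$ this quotient has at most a simple pole at $0$, where $Q_\alpha$ vanishes. As $R_\alpha$ has poles only at the $\lambda_n$ with $\beta_n\neq0$, the function $L$ is entire.

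Consider the set where $\dist(\lambda^2,i\ZZ)\ge\frac14$. From $|\varphi|\le e^{\ell|\lambda|/2}$ and $|Q_\alpha|\le8e^{3\ell|\lambda|}$ we get there
\begin{equation}\label{Growth}
|R_\alpha(\lambda)|\le Ce^{30|\Re\lambda|+4\ell|\lambda|}.
\end{equation}
On the same set $K$ obeys this bound too. Indeed $|K|\le Ce^{\pi|\lambda|}$, which suffices when $|\Re\lambda|\ge|\lambda|/2$. Otherwise $\Re\lambda^2\le-|\lambda|^2/2$, and $K$ is bounded. The components of the omitted set have diameter at most $1$, so by the maximum principle $L$ satisfies \eqref{Growth} everywhere.

By P\'olya's theorem \cite[Chapter 5]{Boas}, the Borel transform $\tilde L$ of $L$ is holomorphic outside the closed $4\ell$-neighborhood of $[-30,30]$, and $L(\lambda)=\frac1{2\pi i}\oint\tilde L(\psi)e^{\psi\lambda}d\psi$ for any contour around that set. The ellipse $\psi_0$, which has period $\frac12$, is such a contour. Take $\mu=(2\pi i)^{-1}\Theta\,\tilde L(\psi_0)\psi_0'$, where $\Theta\in C_c^\infty(I)$ satisfies $\sum_{j\in\ZZ}\Theta(s+j/2)=1$.
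\end{proof}

\subsection*{Realization of $R_\alpha$}
We need a simple division lemma.

\begin{lemma}\label{Division}
Let $P(\lambda,\kappa)=\lambda^2\pm iq(\kappa)$, where $q$ is a real quadratic polynomial with $q(\kappa)\ge|\kappa|^2$. Let $\Phi(\lambda,z)$, $z\in\T^6$, be a smooth family in $\Oh_0$ whose Fourier coefficient $\Phi_\kappa$ is divisible by $P(\cdot,\kappa)$ for each $\kappa\in\ZZ^6$. Then $\sum_\kappa e^{i\kappa z}\Phi_\kappa/P(\cdot,\kappa)$ is a smooth family in $\Oh_0$.
\end{lemma}

\begin{proof}
On a strip, $|P(\lambda,\kappa)|\ge1$ unless both $\lambda$ and $\kappa$ lie in bounded sets. The finitely many exceptional terms are entire by assumption, and they satisfy the required bound for large $|\Im\lambda|$.
\end{proof}

Fix $\alpha$ and choose square roots $b_n$ of $\beta_n$, so that $b_n=O(e^{-5\sqrt n})$. Let
\begin{equation}\label{Phi}
\Phi_\alpha=2\pi\vartheta(z_1)\Bigl(\sum_nb_ne^{-\omega z_1\lambda_n}e^{ik_nz''}t_n(\lambda)\Bigr)e^{(\omega z_1+30\eps)\lambda}\,T_\rho T_{\rho'}h .
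\end{equation}
The series converges in $C^\infty$ on $\supp\vartheta\times\T^4$, and $\Phi_\alpha$ is a smooth family in $\Oh_0$. For every $\kappa$, the polynomial $\lambda^2-\omega_\alpha^2(n_0+p|\kappa|^2)$ divides $G_\rho$. By \eqref{Divisible} and Lemma~\ref{Division}, there is a smooth family $v_\alpha$ in $\Oh_0$ with
\begin{equation}\label{vEquation}
\bigl(\lambda^2-\omega_\alpha^2(n_0+p|D_z|^2)\bigr)v_\alpha=\Phi_\alpha .
\end{equation}
It is independent of $z_0$, and it is still divisible by $G_{\rho'}$.

Next define $c_\alpha\in C^\infty(\T^6)$ by
\[
c_\alpha=\vartheta(z_0)\sum_nb_ne^{\omega z_0\lambda_n}e^{-ik_nz''}\quad\text{for }0\le z_0\le\ell,\qquad c_\alpha(z_0+\ell,z')=e^{ir\ell}c_\alpha(z_0,z').
\]
This function vanishes for $|z_0|\le\ell/4$. The Fourier coefficients of $c_\alpha v_\alpha$ vanish unless $\kappa_0\equiv r$ mod $p$, and for such $\kappa$ the polynomial $i\lambda^2+\kappa_0^2+p|\kappa'|^2$ divides $G_{\rho'}$. Lemma~\ref{Division} gives a smooth family $w_\alpha$ in $\Oh_0$ with
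\begin{equation}\label{wEquation}
\bigl(i\lambda^2-\partial_{z_0}^2+p|D_{z'}|^2\bigr)w_\alpha=(\omega\lambda+\partial_{z_0})(c_\alpha v_\alpha).
\end{equation}
Let $\Pi_j$ denote averaging over $z_1,\dots,z_j$, with $\Pi_0$ the identity.

\begin{lemma}\label{Transfer}
For $|z_0|\le\ell/4$ we have $\Pi_5w_\alpha=e^{\omega z_0\lambda}R_\alpha h$.
\end{lemma}

\begin{proof}
Average \eqref{wEquation} over $z'$ and cancel the factor $\omega\lambda+i\kappa_0$ in each Fourier mode. This gives $(\omega\lambda-\partial_{z_0})\Pi_5w_\alpha=\Pi_5(c_\alpha v_\alpha)$. So $\Pi_5w_\alpha=Y(\lambda)e^{\omega z_0\lambda}$ for $|z_0|\le\ell/4$. Translation of $z_0$ by $\ell$ multiplies $w_\alpha$ by $e^{ir\ell}$, and integration over $[0,\ell]$ therefore yields
\[
S_rY=\int_0^\ell e^{-\omega z_0\lambda}\,\Pi_5(c_\alpha v_\alpha)\,dz_0=\sum_nb_n\,v_{\alpha,n}\int\vartheta(s)e^{-\omega s(\lambda-\lambda_n)}ds .
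\]
Here $v_{\alpha,n}$ is the Fourier coefficient of $v_\alpha$ at $(0,0,k_n)$. By \eqref{Phi} and \eqref{vEquation},
\[
v_{\alpha,n}=\frac{b_nt_n(\lambda)}{\lambda^2-\lambda_n^2}\,e^{30\eps\lambda}T_\rho T_{\rho'}h\int\vartheta(s)e^{\omega s(\lambda-\lambda_n)}ds .
\]
Comparison with \eqref{Ralpha} shows that $Y=R_\alpha h$.
\end{proof}

\subsection*{Cancellation of the poles on the circle}
Choose $\vartheta_0\in C_c^\infty(-\frac\ell4,\frac\ell4)$ with $\int\vartheta_0=1$, and let
\[
f(\lambda,z_0)=\vartheta_0(z_0)\sum_\alpha\Pi_5w_\alpha+\mu(z_0)e^{(\omega z_0+\psi_0(z_0))\lambda}h .
\]
This is a smooth family in $\Oh_0$ supported in $z_0\in I$. By Lemmas~\ref{Decomposition} and \ref{Transfer} and by \eqref{Key},
\begin{equation}\label{Net}
1+\int_Ie^{-\omega s\lambda}f(\lambda,s)\,ds=1+Kh=G .
\end{equation}

\begin{lemma}\label{Main}
There is a smooth $2\pi$-periodic function $u(z_0)$ with values in $\Sch$ such that $(\omega\D-\partial_{z_0})u=g+\langle f\rangle$ and $u(\pi+s)=H_{\omega s}$ for $|s|\le\sqrt2$.
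\end{lemma}

\begin{proof}
The periodic Green function of $\omega\lambda-\partial_{z_0}$ is $\Gamma(\lambda,s)=e^{\omega(s-\pi)\lambda}/S(\lambda)$, $0<s<2\pi$. For $s\in I$ let
\[
M(\lambda;z_0,s)=\Gamma(\lambda,z_0-s)+e^{-\omega s\lambda}\int_I\Gamma(\lambda,z_0-s')f(\lambda,s')\,ds'.
\]
At $\lambda=\omega j$, $j\in\ZZ$, the function $\Gamma(\lambda,s)$ has a simple pole with residue proportional to $e^{ijs}$. By \eqref{Net}, the residue of $M$ there is a multiple of $G(\omega j)=0$. Hence $M$ is entire in $\lambda$.

On a strip, $\Gamma$ is bounded for large $|\Im\lambda|$ and $e^{-\omega s\lambda}f$ is polynomially bounded. With the maximum principle this shows that $M\in\Oh$, uniformly in $z_0$ and $s$. Away from $z_0=s$ the same holds for $\partial_{z_0}M$, and
\[
(\omega\lambda-\partial_{z_0})M=\delta(z_0-s)+e^{-\omega s\lambda}f(\lambda,z_0).
\]
So $u(z_0)=\int M(\D;z_0,s)g(s)\,ds$ is an $\Sch$-valued solution of the equation, and the equation shows that it is smooth. For $\frac12\le z_0\le2\pi-\frac12$, formula \eqref{Net} gives $M=e^{\omega(z_0-\pi-s)\lambda}G/S$. This proves the last assertion.
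\end{proof}

It remains to express the right-hand sides of our equations locally. They involve the functions $H_\psi$ and the averages $\Pi_5w_\alpha$, which we treat in turn.

\subsection*{Deformed copies}
Call a smooth function $\psi:\overline I\to\C$ \emph{admissible} if $\Im\psi'>0$ and $|\Im\psi|\le1$. For such $\psi$ choose an increasing diffeomorphism $\phi$ of $[0,2\pi]$ and a smooth real function $a$ such that $\phi(z_0)=z_0$ and $a(z_0)=0$ on $[0,\frac12]\cup[2\pi-\frac12,2\pi]$, and
\[
\omega\bigl(\phi(\pi+s)-\pi\bigr)+a(\pi+s)=\psi(s),\qquad s\in\overline I .
\]
This is possible because the condition on $\phi$ reads $\phi(\pi+s)=\pi+\sqrt2\,\Im\psi(s)$. Let $u_\psi(z_0)=e^{a(z_0)\D}u(\phi(z_0))$, extended periodically, and let $\chi_\psi=\omega\phi'+a'$. Then $\Im\chi_\psi>0$. Since $g+\langle f\rangle$ is supported in $I$, where $\phi$ is the identity and $a=0$, Lemma~\ref{Main} gives
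\begin{equation}\label{Copy}
(\chi_\psi\D-\partial_{z_0})u_\psi=g+\langle f\rangle,\qquad u_\psi(\pi+s)=H_{\psi(s)}\quad(s\in I).
\end{equation}
Let $\Psi$ be the finite set consisting of the functions
\[
\omega s+a_j,\qquad\omega s+\psi_0(s),\qquad\omega s\pm30-j\ell\omega\quad(0\le j\le4),
\]
with $a_j$ as in Lemma~\ref{Source}. All of them are admissible. For the second one this uses $32\pi\ell<1/\sqrt2$, which is the reason for the choice of $p$.

\subsection*{Averaging by differential equations}
Fix $\alpha$. Let $W=\langle w_\alpha\rangle$ and $\mathcal L=i\D^2-\partial_{z_0}^2+p|D_{z'}|^2$. By \eqref{wEquation}, $\mathcal LW=0$ for $|z_0|\le\ell/4$. Choose real functions $\phi_1,\dots,\phi_5\in C_c^\infty(-\frac\ell4,\frac\ell4)$ of $z_0$ such that $\phi_5=2\pi$ on $\supp\vartheta_0$ and $\phi_{j-1}=2\pi$ near $\supp\phi_j$ for $j\geq2$. With $e_k$ the unit vector in the direction of $z_k$, put
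\[
\tau_j=\sum_{k>j}\phi_ke_k,\qquad\nabla_j=\partial_{z_0}-\sum_{k>j}\phi_k'\partial_{z_k},\qquad\mathcal L_j=i\D^2-\nabla_j^2+p|D_{z'}|^2
\]
for $0\le j\le5$. For any function $U$, the derivative $\nabla_j$ of $U(z+\tau_j)$ is $(\partial_{z_0}U)(z+\tau_j)$. Define
\[
W_{\alpha,0}(z)=W(z+\tau_0),\qquad W_{\alpha,j}(z)=\frac1{2\pi}\int_0^{\phi_j(z_0)}(\Pi_{j-1}W)(z+\tau_j+se_j)\,ds .
\]
Where $\phi_j=2\pi$ we have $W_{\alpha,j}=(\Pi_jW)(z+\tau_j)$. In particular,
\begin{equation}\label{Average}
\vartheta_0\langle\Pi_5w_\alpha\rangle=\vartheta_0W_{\alpha,5}.
\end{equation}
Moreover, near $\supp\phi_j$ the integrand of $W_{\alpha,j}$ at $s=\phi_j$ equals $W_{\alpha,j-1}$. Differentiating twice under the integral sign, and using $\mathcal LW=0$ on $\supp\phi_j$, we obtain
\begin{equation}\label{Chain}
\mathcal L_jW_{\alpha,j}=-\frac1{2\pi}\Bigl(\nabla_j(\phi_j'W_{\alpha,j-1})+\phi_j'\nabla_{j-1}W_{\alpha,j-1}\Bigr),\qquad1\le j\le5 .
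\end{equation}
Finally, $\mathcal LW$ vanishes wherever $\tau_0\ne0$. So with $V_\alpha=\langle v_\alpha\rangle$,
\begin{equation}\label{ChainStart}
\mathcal L_0W_{\alpha,0}=(\omega\D+\partial_{z_0})(c_\alpha V_\alpha).
\end{equation}

\subsection*{The elliptic system}
Consider the finite family of smooth $\Sch$-valued functions
\begin{equation}\label{Unknowns}
u_\psi\ \ (\psi\in\Psi),\qquad V_\alpha,\qquad W_{\alpha,j}\ \ (0\le j\le5)
\end{equation}
on $\T^6$. They do not all vanish, by \eqref{Copy}, \eqref{gEquation}, and $g\neq0$. Let $\iota_0$ be the translation of $z_0$ by $\pi$, and let $\iota_1$ be the interchange of $z_0$ and $z_1$. They generate a group $\mathcal G$ of order eight.

By \eqref{gEquation}, \eqref{Copy}, and \eqref{Average},
\begin{align*}
g&=\vartheta_1(z_0)\,x\sum_jc_j\,u_{\omega s+a_j}\circ\iota_0,\\
\langle f\rangle&=\vartheta_0(z_0)\sum_\alpha W_{\alpha,5}+\mu(z_0)\,u_{\omega s+\psi_0}\circ\iota_0 .
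\end{align*}
We insert these expressions into
\begin{equation}\label{uEquation}
\bigl((\chi_\psi\D+\partial_{z_0})(\chi_\psi\D-\partial_{z_0})+p|D_{z'}|^2\bigr)u_\psi=(\chi_\psi\D+\partial_{z_0})(g+\langle f\rangle),
\end{equation}
which holds by \eqref{Copy} because $u_\psi$ is independent of $z'$. From \eqref{vEquation} we have
\begin{equation}\label{VEquation}
\bigl(\D^2-\omega_\alpha^2(n_0+p|D_z|^2)\bigr)V_\alpha=\langle\Phi_\alpha\rangle .
\end{equation}
In \eqref{Phi}, $T_\rho T_{\rho'}$ is a polynomial of degree at most four in $e^{-\ell\omega\lambda}$, the $t_n$ have degree at most one, and $\supp\vartheta\subset I$. For $z_1\in I$ we have $H_{\psi(z_1)}=u_\psi\circ\iota_0\circ\iota_1$. Hence $\langle\Phi_\alpha\rangle$ is a sum of elements of $\B^1$ applied to the functions $u_\psi\circ\iota_0\circ\iota_1$, $\psi\in\Psi$.

Thus \eqref{uEquation}, \eqref{VEquation}, \eqref{ChainStart}, and \eqref{Chain} give one equation for each of the functions \eqref{Unknowns}. Pull all these equations back by every $\iota\in\mathcal G$, and treat the pull-backs of the functions \eqref{Unknowns} as independent unknowns. The result is a square system $B\in\B^2(\T^6)$ with a nonzero solution whose components are smooth $\Sch$-valued functions.

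It remains to check that $B$ is elliptic. The left-hand sides are of the type considered in Remark~\ref{Pencil}, with principal parts
\[
\chi_\psi^2\lambda^2+\zeta_0^2+p|\zeta'|^2,\qquad\lambda^2\mp ip|\zeta|^2,\qquad i\lambda^2+(\zeta_0-\tau_j'\cdot\zeta)^2+p|\zeta'|^2 .
\]
Since $\chi_\psi$ is not real, none of these vanishes for $\lambda\in i\R$ and $(\lambda,\zeta)\neq0$. So the left-hand sides contribute an invertible block diagonal symbol $\mathbf D$.

On the right-hand sides, the only term of order two is $(\chi_\psi\D+\partial_{z_0})g$ in \eqref{uEquation}. Call its contribution to the symbol $\mathbf N$. The entries of $\mathbf N$ lie in the rows of the $u_\psi\circ\iota$ and the columns of the $u_{\psi'}\circ\iota_0\iota$, and they contain the factor $\vartheta_1((\iota z)_0)$. Since $\vartheta_1(s)\vartheta_1(s+\pi)=0$, we get $(\mathbf D^{-1}\mathbf N)^2=0$. Hence the symbol $\mathbf D-\mathbf N$ of $B$ is invertible, and Theorem~\ref{Flat} is proved. \qed

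\section{Proof of Theorem~\ref{Positive}}\label{Sec-Proof}

If $n=0$, the equation is an ordinary differential system with a regular singular point and the assertion is classical. Let $n\ge1$, and write
\[
x^mA_\wedge(y,\eta)=\sum_{j=0}^mx^jP_j(x\partial_x),
\]
where $P_j(\lambda)$ has order at most $m-j$ in $(\lambda,D_z)$ and $P_0(i\sigma)=\widehat A(y,\sigma)$. A dilation of $x$ changes only $\eta$. It therefore suffices to prove that $u=0$ for $x<1$ when $T>1$.

Let $v=\chi u$, where $\chi(x)$ equals $1$ near $[0,1]$ and vanishes near $T$. Then $f=x^mA_\wedge(y,\eta)v$ is smooth with compact support in $x>1$. Since $v$ is flat, $\hat v(\lambda)=\int x^{-\lambda}v\,dx/x$ is an entire function with values in $C^\infty(\Z)$. It decreases rapidly on strips and is $O(e^{C|\lambda|})$ for $\Re\lambda\le0$. It satisfies
\begin{equation}\label{Recurrence}
P_0(\lambda)\hat v(\lambda)=\hat f(\lambda)-\sum_{j=1}^mP_j(\lambda-j)\hat v(\lambda-j),
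\end{equation}
and $\hat f$ is bounded for $\Re\lambda\ge0$. We will show that $\hat v$ is bounded there too.

\subsection*{Outside the sector}
By \eqref{Sector} and compactness, there is $\theta<\pi/(2n+2)$ such that $P_0(\lambda)$ is elliptic with parameter in $\Sigma=\{\theta\le|\arg\lambda|\le\pi/2\}$. Let $\|w\|_\lambda=\sum_{k\le m}|\lambda|^{m-k}\|w\|_{H^k(\Z)}$. For large $\lambda\in\Sigma$, the operator $P_0(\lambda)$ is invertible and $\|w\|_\lambda\le C\|P_0(\lambda)w\|_{L^2}$; see \cite{AV}. For $j\ge1$ and large $\lambda$ we also have $\|P_j(\lambda-j)w\|_{L^2}\le C|\lambda|^{-1}\|w\|_{\lambda-j}$. Hence \eqref{Recurrence} gives
\[
\|\hat v(\lambda)\|_\lambda\le C+\tfrac12\max_{1\le j\le m}\|\hat v(\lambda-j)\|_{\lambda-j}
\]
for $\lambda\in\Sigma$ with $|\Im\lambda|$ large. Each point $\lambda-j$ lies again in this region or in $-m\le\Re\lambda\le0$, where $\|\hat v(\lambda)\|_\lambda$ is bounded. By iteration, $\hat v$ is bounded on $\Sigma$.

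\subsection*{The order of $\hat v$}
Fix $s>n$ with $2\theta(s+1)<\pi$, and fix $\lambda_0$ such that $P_0(\lambda_0)$ is invertible. With $\mu=\lambda-\lambda_0$ and an invertible elliptic operator $\Lambda$ of order one on $\Z$,
\[
P_0(\lambda)P_0(\lambda_0)^{-1}=1+\sum_{j=1}^m\mu^jC_j\Lambda^{-j},
\]
where the $C_j$ are bounded on $L^2$. The operator
\[
\mathcal K(w_1,\dots,w_m)=\Bigl(\sum_jC_j\Lambda^{-1}w_j,\,-\Lambda^{-1}w_1,\dots,-\Lambda^{-1}w_{m-1}\Bigr)
\]
on $(L^2)^m$ belongs to the Schatten class of exponent $s$. If $(1+\mu\mathcal K)w=(w_0,0,\dots,0)$, then $P_0(\lambda)P_0(\lambda_0)^{-1}w_1=w_0$. As $P_0(\lambda)$ has index zero, it is invertible whenever $1+\mu\mathcal K$ is, and
\[
\|P_0(\lambda)^{-1}\|_{L^2\to H^m}\le C\|(1+\mu\mathcal K)^{-1}\| .
\]

By Carleman's inequality \cite[Section XI.9]{DS}, the regularized determinant $d(\mu)$ of $1+\mu\mathcal K$ is entire, $d(0)=1$, and both $|d(\mu)|$ and $\|d(\mu)(1+\mu\mathcal K)^{-1}\|$ are at most $\exp C(1+|\mu|^s)$. The mean of $\log|d|$ over a disc centered at $0$ is nonnegative, so the integral of $\log^-|d|$ over that disc is at most the integral of $\log^+|d|$. Consequently the nonnegative function
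\[
W(\lambda)=\log^+\|P_0(\lambda)^{-1}\|_{L^2\to H^m}+C\log(2+|\lambda|)
\]
has integral $O(r^{2+s})$ over the disc $|\lambda|\le r$, for $r\ge1$.

Let $U=\log^+\|\hat v\|_{H^m}$, a subharmonic function. If the constant in $W$ is large enough, \eqref{Recurrence} gives $U(\lambda)\le W(\lambda)+\max_{1\le j\le m}U(\lambda-j)$ for $\Re\lambda\ge0$. For $\Re\lambda\le0$ we have $U\le C(1+|\lambda|)$. Iterating, we find for all $\lambda$ that
\[
U(\lambda)\le C(1+|\lambda|)+\sum_{0\le j\le|\lambda|}W(\lambda-j).
\]
The integral of $U$ over $|\lambda|\le2r$ is therefore $O(r^{3+s})$. By subharmonicity, $U=O(r^{1+s})$ on $|\lambda|\le r$.

\subsection*{Conclusion}
The function $\hat v$ has order at most $s+1$ and is bounded on the rays $\arg\lambda=\pm\theta$. Since $2\theta(s+1)<\pi$, the Phragm\'en--Lindel\"of theorem shows that it is bounded between these rays, and hence for $\Re\lambda\ge0$. The integral
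\[
\frac1{2\pi i}\int_{\Re\lambda=c}x^\lambda(1+\lambda)^{-2}\hat v(\lambda)\,d\lambda
\]
is independent of $c\ge0$ and is $O(x^c)$ uniformly in $c$, so it vanishes for $x<1$. Applying $(1+x\partial_x)^2$ gives $u=v=0$ for $x<1$. This completes the proof of Theorem~\ref{Positive}. \qed

\end{document}
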